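\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{hyp}{Hypothesis $\mathscr{H}$}

\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathbb{E}}

\title[A Short Proof of the \c{C}i\c{c}ek--Gonek Theorem]
{A Short Proof of the \c{C}i\c{c}ek--Gonek Theorem on Subsequences of Ordinates of Zeros of the Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Riemann hypothesis and a spacing hypothesis, \c{C}i\c{c}ek and Gonek proved that the ordinates of those zeros $\rho$ of the zeta function at which a normalised $\log|\zeta'(\rho)|$ lies in $[a,b]$ are uniformly distributed modulo one. We give a short proof from classical facts about $\zeta(s)$. It needs no transcendence theory and no Landau--Gonek formula, and the central limit theorem for $\log|\zeta'(\rho)|$ is a consequence rather than an input. The spacing hypothesis is weakened, and the growth condition on $a$ and $b$ is removed.
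\end{abstract}

\maketitle

\section{Introduction}

Rademacher~\cite{Rad} showed on the Riemann hypothesis, and Elliott~\cite{Ell} without it, that the ordinates $\g>0$ of the zeros of $\zeta(s)$ form a uniformly distributed sequence modulo one. \c{C}i\c{c}ek and Gonek~\cite{CG} proved, conditionally, that this persists when the zeros are selected by the size of the derivative of $\zeta(s)$. The purpose of this paper is to give a simpler proof of their theorem.

We assume the Riemann hypothesis, write the nontrivial zeros as $\rho=\frac12+i\g$, and count them with multiplicity. Let $N(t)$ be the number of ordinates in $(0,t]$, and define $R(t)$ by
\begin{equation}\label{N}
N(t)=\frac1{2\pi}\int_0^t\log\frac{v}{2\pi}\,dv+R(t).
\end{equation}
For large $T$ we have
\begin{equation}\label{R}
R(T)\ll\log T,\qquad \int_0^T R(t)^2\,dt\ll T\log\log T.
\end{equation}
The first bound is the Riemann--von Mangoldt formula \cite[Ch.~9]{T}. The second is Selberg's mean square estimate for $S(t)=\frac1\pi\arg\zeta(\frac12+it)$, which differs from $R(t)$ by $O(1)$ away from the ordinates (see \cite{Sel} or \cite[Ch.~14]{T}).

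Let $m_\g$ be the multiplicity of $\frac12+i\g$. Put $\g^+=\g$ if $m_\g>1$, and otherwise let $\g^+$ be the least ordinate exceeding $\g$. Our spacing assumption is the following.

\begin{hyp}
We have
\[
\lim_{\lambda\to0^+}\ \limsup_{T\to\infty}\ \frac1{N(T)}\,
\#\Big\{0<\g\le T:\ \g^+-\g\le\frac{\lambda}{\log T}\Big\}=0.
\]
\end{hyp}

Hypothesis $\mathscr H_\delta$ of \cite{CG} requires this limit superior to be $O(\lambda^\delta)$, where $0<\delta\le1$, so it implies Hypothesis $\mathscr H$.

For $\g>0$ set
\[
L(\g)=\frac{\log\big(|\zeta^{(m_\g)}(\frac12+i\g)|/(\log\g)^{m_\g}\big)}{\sqrt{\frac12\log\log\g}}.
\]
The sequences in question, taken in increasing order, are
\[
\G_{[a,b]}=\{\g>0:\ L(\g)\in[a,b]\}
\qquad\text{and}\qquad
\G^*_{[a,b]}=\{\g\in\G_{[a,b]}:\ m_\g=1\}.
\]
We first count the terms whose fractional parts lie in a given interval.

\begin{theorem}\label{thm1}
Assume the Riemann hypothesis and Hypothesis $\mathscr H$, and fix a real number $\kappa\ne0$. Then, as $T\to\infty$,
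\[
\sum_{\substack{0<\g\le T,\ \g\in\G_{[a,b]}\\ \{\kappa\g\}\in[\alpha,\beta]}}1
=(\beta-\alpha)\,\frac{N(T)}{\sqrt{2\pi}}\int_a^b e^{-x^2/2}\,dx+o(N(T)),
\]
uniformly for $a<b$ and $0\le\alpha<\beta\le1$.
\end{theorem}

The main result follows at once.

\begin{theorem}\label{thm2}
Assume the Riemann hypothesis and Hypothesis $\mathscr H$. Suppose that $a<b$ are fixed or, more generally, depend on $T$ in such a way that $\int_a^b e^{-x^2/2}\,dx\gg1$. Then each of $\G_{[a,b]}$ and $\G^*_{[a,b]}$ is uniformly distributed modulo one, and remains so when multiplied by any fixed real $\kappa\neq0$.
\end{theorem}

Here uniform distribution means that, among the terms with $\g\le T$, the proportion with fractional part in $[\alpha,\beta]$ tends to $\beta-\alpha$. Theorem~1.2 of \cite{CG} is the case $\kappa=1$, under Hypothesis $\mathscr H_\delta$ and the further condition $\max(|a|,|b|)\ll(\log\log\log T)^{1/2-\epsilon}$. The case $[\alpha,\beta]=[0,1]$ of Theorem~\ref{thm1} is essentially Hejhal's central limit theorem~\cite{Hej}, which \c{C}i\c{c}ek~\cite{Cic} reproved with a rate of convergence. We do not recover that rate, nor do we treat the scaled ordinates $\g(\log T)/2\pi$, which are studied in \cite{CG} under an additional conjecture.

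The proof in \cite{CG} takes from \cite{Cic} the central limit theorem and several estimates from its proof, which rest on moments over the zeros computed by the Landau--Gonek formula. It continues with a band-limited approximation to the indicator function of an interval, twisted moments of order growing with $T$, and the theorems of Gelfond--Schneider and Baker for $e^{2\pi\ell}$. We keep the idea of replacing $L(\g)$ by a Dirichlet polynomial, but use none of these tools. Three observations take their place.
\begin{enumerate}
\item Selberg's identity for $\zeta'/\zeta$ can be integrated right up to a zero. This leaves one error term, which is easily averaged over well-spaced zeros.
\item A bounded smooth function of the polynomial varies so slowly that one integration by parts turns its sum over the zeros into an integral.
\item In a twisted moment of the polynomial, at most one frequency resonates with the twist, and every nonzero frequency has a small coefficient. It is therefore irrelevant how well $e^{2\pi\ell}$ can be approximated by rationals.
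\end{enumerate}
Apart from \eqref{R}, the only number-theoretic results we quote are Selberg's identity \eqref{Selberg}, the mean value theorem for Dirichlet polynomials, and Mertens' estimates.

Several of the ingredients have precedents. Lemma~\ref{lem1} is a variant of the approximate formula in \cite[Section~2]{Cic}, which is also reached by letting a shift tend to zero, and it is akin to the hybrid product for $\zeta'(\rho)$ in \cite{BGM}. Partial summation against $S(t)$ is a standard device for sums over zeros; see, for example, Fujii~\cite{Fuj}. The untwisted case of Lemma~\ref{lem4} is the familiar moment calculation behind Selberg's central limit theorem (see \cite{Sel,RS}).

In what follows $p$ is a prime, $\Lambda$ is the von Mangoldt function, $\E$ denotes expectation, and $T$ is sufficiently large.

\section{Proof of Theorem~\ref{thm1}}

Put
\[
V=\sqrt{\tfrac12\log\log T},\qquad W=V^{1/6},\qquad X=T^{1/W},
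\]
so that $X\to\infty$ and $X=T^{o(1)}$. For $2\le n\le X^2$ let
\[
\Lambda_X(n)=\Lambda(n)\min\Big(1,\frac{\log(X^2/n)}{\log X}\Big),
\qquad c_n=\frac{\Lambda_X(n)}{\sqrt n\,\log n}.
\]
Note that $0\le c_n\le n^{-1/2}$. All sums over $n$ run over this range. Our approximation to $L(\g)$ will be $P(\g)$, where
\[
P(t)=\frac1V\,\Re\sum_n c_n n^{-it}.
\]

\begin{lem}\label{lem1}
Assume the Riemann hypothesis. If $\rho=\frac12+i\g$ is a simple zero with $\g\ge X$, then
\[
\log\frac{|\zeta'(\rho)|}{\log X}=VP(\g)+O\big(1+D(\g)\big),
\qquad\text{where}\quad
D(\g)=\sum_{\g'\ne\g}\frac1{(\g-\g')^2\log^2X}
\]
and $\g'$ runs over the ordinates of both signs.
\end{lem}

\begin{proof}
Write $K(w)=(X^{-w}-X^{-2w})/(w^2\log X)$. Selberg's identity \cite[Theorem~14.20]{T} states that, if $s$ is neither $1$ nor a zero of $\zeta$, then
\begin{equation}\label{Selberg}
\frac{\zeta'}{\zeta}(s)=-\sum_n\frac{\Lambda_X(n)}{n^s}+\sum_{\rho'}K(s-\rho')
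+\sum_{q=1}^\infty K(s+2q)-K(s-1),
\end{equation}
where $\rho'=\frac12+i\g'$ runs over the nontrivial zeros. Take $s=\rho+v$ and integrate over $v\ge\epsilon$, where $0<\epsilon<1/\log X$.

Since $\g\ge X$, the last two terms of \eqref{Selberg} are $O(X^{-v})$, so they contribute $O(1)$. For $\rho'\ne\rho$ we have
\[
|K(s-\rho')|\le\frac{2X^{-v}}{(\g-\g')^2\log X},
\]
so these zeros contribute $O(D(\g))$. The zero $\rho$ itself contributes
\[
\int_\epsilon^\infty K(v)\,dv=\int_{\epsilon\log X}^\infty\frac{e^{-y}-e^{-2y}}{y^2}\,dy
=-\log(\epsilon\log X)+O(1).
\]
The real part of the left-hand side of \eqref{Selberg} integrates to $-\log|\zeta(\rho+\epsilon)|$. Hence
\[
\log\frac{|\zeta(\rho+\epsilon)|}{\epsilon\log X}
=\Re\sum_n c_n n^{-\epsilon-i\g}+O\big(1+D(\g)\big)
\]
with an absolute implied constant. Now let $\epsilon\to0$.
\end{proof}

The spacing hypothesis allows us to discard the error term.

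\begin{lem}\label{lem2}
Assume the Riemann hypothesis and Hypothesis $\mathscr H$. Then, uniformly for all but $o(N(T))$ of the ordinates in $(0,T]$,
\[
L(\g)=(1+o(1))P(\g)+o(1).
\]
\end{lem}

\begin{proof}
Let $\eta=1/(W\log T)$, and let $\mathcal G$ be the set of $\g\in[X,T]$ with $m_\g=1$ that are at distance more than $\eta$ from every other ordinate. Since $W\to\infty$, Hypothesis $\mathscr H$ shows that only $o(N(T))$ ordinates in $(0,T]$ satisfy $\g^+-\g\le\eta$. An ordinate in $[X,T]$ outside $\mathcal G$ either is one of these, or is simple and immediately follows one. As $N(X)=o(N(T))$, the set $\mathcal G$ omits only $o(N(T))$ ordinates in $(0,T]$.

For any ordinate $\g'$, the elements of $\mathcal G\setminus\{\g'\}$ are at distance more than $\eta$ from $\g'$ and from each other. Thus
\[
\sum_{\g\in\mathcal G\setminus\{\g'\}}\frac1{(\g-\g')^2}\le2\sum_{j=1}^\infty\frac1{(j\eta)^2}\ll\eta^{-2}.
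\]
We use this for the $O(N(T))$ ordinates with $|\g'|\le2T$. For the others we use $(\g-\g')^{-2}\le4|\g'|^{-2}$ and the convergence of $\sum|\g'|^{-2}$. This gives
\[
\sum_{\g\in\mathcal G}D(\g)\ll\frac{N(T)}{(\eta\log X)^2}=W^4N(T).
\]
Hence $D(\g)\le W^5$ for all but $O(N(T)/W)$ elements of $\mathcal G$. Also $\log\log\g=\log\log X+O(\log W)$ on $[X,T]$. So for $\g\in\mathcal G$ with $D(\g)\le W^5$, Lemma~\ref{lem1} gives
\[
L(\g)\sqrt{\tfrac12\log\log\g}=VP(\g)+O(W^5).
\]
The square root is $(1+o(1))V$ and $W^5=o(V)$, so the lemma follows.
\end{proof}

Now choose $\g$ uniformly at random from the ordinates in $(0,T]$. We shall show that the law of $(\kappa\g\bmod1,\,P(\g))$ converges weakly on $(\mathbb R/\mathbb Z)\times\mathbb R$ to the product $\nu$ of the uniform and the standard normal distributions.

This implies the theorem. Indeed, $P(\g)$ is then bounded in probability, so $L(\g)-P(\g)\to0$ in probability by Lemma~\ref{lem2}, and the law of $(\kappa\g\bmod1,\,L(\g))$ also tends to $\nu$. As $\nu$ has a density, the probability of each rectangle $[\alpha,\beta]\times[a,b]$, bounded or not, tends to its $\nu$-measure. The convergence is uniform because, given $\epsilon>0$, there is a finite family of rectangles (including the empty one) such that every rectangle lies between two members whose $\nu$-measures differ by less than $\epsilon$.

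By L\'evy's continuity theorem on $(\mathbb R/\mathbb Z)\times\mathbb R$, weak convergence to $\nu$ may be tested on the characters $(\theta,x)\mapsto e^{2\pi i\ell\theta+iux}$ with $\ell\in\mathbb Z$ and $u\in\mathbb R$. So fix real numbers $\omega=2\pi\kappa\ell$ and $u$, and put
\[
F(t)=e^{i\omega t+iuP(t)},\qquad
\Delta=\begin{cases}1&\text{if }\omega=0,\\0&\text{if }\omega\ne0.\end{cases}
\]
It remains to prove that
\begin{equation}\label{goal}
\frac1{N(T)}\sum_{0<\g\le T}F(\g)\longrightarrow\Delta\,e^{-u^2/2}.
\end{equation}
From now on implied constants may depend on $\omega$ and $u$. We first remove the zeros from the problem.

\begin{lem}\label{lem3}
We have
\[
\frac1{N(T)}\sum_{0<\g\le T}F(\g)=\frac1T\int_0^TF(t)\,dt+o(1).
\]
\end{lem}

\begin{proof}
By \eqref{N} and integration by parts,
\[
\sum_{0<\g\le T}F(\g)=\frac1{2\pi}\int_0^TF(t)\log\frac t{2\pi}\,dt+F(T)R(T)-\int_0^TF'(t)R(t)\,dt.
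\]
Since $|F|=1$, the first two terms on the right equal $\frac{\log T}{2\pi}\int_0^TF(t)\,dt+O(T)$.

For the third, note that $|F'|\ll1+|P'|$. The mean value theorem \cite{MV} states that $\int_0^T|\sum_{n\le y}a_nn^{-it}|^2\,dt=(T+O(y))\sum_{n\le y}|a_n|^2$. As $X^2\le T$, it gives
\[
V^2\int_0^TP'(t)^2\,dt\le\int_0^T\Big|\sum_n\frac{\Lambda_X(n)}{n^{1/2+it}}\Big|^2dt
\ll T\sum_{n\le X^2}\frac{\Lambda(n)^2}{n}\ll T\log^2X.
\]
By \eqref{R} and the Cauchy--Schwarz inequality, therefore,
\[
\int_0^T|F'(t)R(t)|\,dt\ll TV\Big(1+\frac{\log X}{V}\Big)=o(T\log T).
\]
Dividing by $N(T)\sim\frac T{2\pi}\log T$ completes the proof.
\end{proof}

We evaluate the integral of $F$ using moments of fixed order. Let $\mu_k$ be the $k$th moment of the standard normal distribution, so that $\sum_{k\ge0}\mu_kw^k/k!=e^{w^2/2}$.

\begin{lem}\label{lem4}
For each fixed integer $k\ge0$,
\[
\frac1T\int_0^Te^{i\omega t}P(t)^k\,dt\longrightarrow\Delta\,\mu_k.
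\]
\end{lem}

\begin{proof}
The case $k=0$ is clear, so let $k\ge1$. Let the $Z_p$ be independent random variables, uniform on the unit circle. For a positive rational $r=\prod p^{j_p}$ put $Z(r)=\prod Z_p^{j_p}$. The $Z(r)$ are orthonormal. Define
\[
Y=\frac1V\,\Re\sum_nc_nZ(n)=\sum_{p\le X^2}Y_p,
\]
where $Y_p$ collects the terms in which $n$ is a power of $p$. The $Y_p$ are independent, have mean zero, and satisfy $|Y_p|\le V^{-1}\sum_{j\ge1}2^{-j/2}<3/V$. By Mertens' estimate for $\sum1/p$,
\[
\sum_p\E Y_p^2=\frac1{2V^2}\sum_nc_n^2=\frac{\log\log X+O(1)}{\log\log T}\longrightarrow1.
\]
Hence, uniformly for complex $|w|\le1$,
\[
\E e^{wY}=\prod_p\Big(1+\big(\tfrac12w^2+O(1/V)\big)\E Y_p^2\Big)\longrightarrow e^{w^2/2}.
\]
By Cauchy's formula, $\E Y^j\to\mu_j$ for every fixed $j$.

Both $r\mapsto r^{-it}$ and $r\mapsto Z(r)$ are homomorphisms into the unit circle. Multiplying out, we therefore obtain
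\[
P(t)^k=\sum_rA(r)r^{-it}\qquad\text{and}\qquad Y^k=\sum_rA(r)Z(r)
\]
with the same coefficients $A(r)\ge0$. Here $r$ runs over distinct positive rationals with numerator and denominator at most $M=X^{2k}$, composed of primes $p\le X^2$, and $\sum_rA(r)=P(0)^k\le M$.

By orthonormality, $A(r)=\E\big(Y^k\overline{Z(r)}\big)$. In particular, $A(1)\to\mu_k$. If $r\ne1$, choose a prime $p$ with nonzero exponent in $r$. Since $Y-Y_p$ does not involve $Z_p$, averaging over $Z_p$ first shows that $\E\big((Y-Y_p)^k\overline{Z(r)}\big)=0$. Thus
\begin{equation}\label{small}
A(r)\le\E\big|Y^k-(Y-Y_p)^k\big|\le\frac{3k}V\,\E(|Y|+1)^{k-1}\ll_k\frac1V\qquad(r\ne1).
\end{equation}

Now
\[
\frac1T\int_0^Te^{i\omega t}P(t)^k\,dt=\sum_rA(r)\,\frac1T\int_0^Te^{i(\omega-\log r)t}\,dt.
\]
The quotient of two different $r$ is a ratio of distinct positive integers not exceeding $M^2$, so the numbers $\log r$ are at least $M^{-2}$ apart. Hence at most one $r$ satisfies $|\omega-\log r|<\frac12M^{-2}$. All the others together contribute $O(M^3/T)=o(1)$, because $X=T^{o(1)}$. If $\omega=0$, the exceptional $r$ is $1$, and it contributes $A(1)=\mu_k+o(1)$. If $\omega\ne0$, an exceptional $r$ cannot equal $1$ once $T$ is large, so it contributes $O_k(1/V)=o(1)$ by \eqref{small}.
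\end{proof}

For real $y$ and any integer $J\ge1$ we have $|e^{iy}-\sum_{k<2J}(iy)^k/k!|\le y^{2J}/(2J)!$. Take $y=uP(t)$, and apply Lemma~\ref{lem4} to each term and, with $\omega=0$, to the remainder. For fixed $J$ we obtain
\[
\limsup_{T\to\infty}\bigg|\frac1T\int_0^TF(t)\,dt-\Delta\sum_{j<J}\frac{(-u^2/2)^j}{j!}\bigg|
\le\frac{\mu_{2J}\,u^{2J}}{(2J)!}=\frac{(u^2/2)^J}{J!}.
\]
Letting $J\to\infty$ shows that $\frac1T\int_0^TF(t)\,dt\to\Delta\,e^{-u^2/2}$. With Lemma~\ref{lem3} this gives \eqref{goal}, and Theorem~\ref{thm1} is proved.

\section{Proof of Theorem~\ref{thm2}}

Let $I=(2\pi)^{-1/2}\int_a^be^{-x^2/2}\,dx$. Theorem~\ref{thm1} is uniform in $a$ and $b$, so it applies whether or not they depend on $T$. It shows that $\G_{[a,b]}$ has $(I+o(1))N(T)$ terms up to $T$, and that $((\beta-\alpha)I+o(1))N(T)$ of these satisfy $\{\kappa\g\}\in[\alpha,\beta]$. Since $I\gg1$, the ratio of the second count to the first tends to $\beta-\alpha$.

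Every multiple zero has $\g^+-\g=0$, so by Hypothesis $\mathscr H$ the multiple zeros account for $o(N(T))$ of the ordinates in $(0,T]$. Both counts therefore hold for $\G^*_{[a,b]}$ as well, and Theorem~\ref{thm2} follows.

\end{document}
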